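# GLRT-Optimal Noncoherent Trellis Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exact noncoherent sequence detection takes polynomial time for every trellis code and every linear channel with a fixed number of unknown coefficients, and that the exponent does not depend on the number of trellis states. Over flat fading, for block length $T$ and any $\epsilon>0$, decoding by the generalized likelihood ratio test (GLRT) takes $O(T^{1+\epsilon})$ operations for convolutionally coded PSK and $O(T^{2+\epsilon})$ for trellis-coded QAM. These bounds hold for every received vector. Blind equalization and multiple-antenna channels are also covered. The results follow from a geometric theorem: if the branches of a trellis with a fixed number of states carry vectors in $\mathbb R^d$, then the convex hull of the path sums has $O(T^{d-1+\epsilon})$ vertices. The exponent $d-1$ is best possible.

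## I. Introduction

Convolutional codes, trellis-coded modulation and intersymbol interference (ISI) all give a signal the structure of a path through a trellis. When the channel is known, the Viterbi algorithm finds the most likely path in time linear in the block length $T$ [2]. When it is unknown, the best channel estimate depends on the whole path, and the decision metric is no longer a sum over branches.

The usual receivers are therefore suboptimal. They include per-survivor processing [3], blind trellis search [4] and detectors with truncated phase memory [5]. Exact detection has commonly been treated as a problem of exponential complexity [5], [6].

Exact polynomial algorithms are known for *uncoded* signals over flat fading. PSK can be detected in $O(T\log T)$ operations [7], a general framework was given in [8], and multiple receive antennas were treated in [9]. Ryan, Collings and Clarkson [1] solved the multi-amplitude case, with an $O(T^3)$ algorithm for QAM. These methods use the fact that the symbols can be decided separately once the channel is fixed. The space of channels is then cut by only $O(T)$ decision boundaries. In a trellis, any two of the exponentially many paths may produce a boundary.

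Hsu and Anastasopoulos [10] obtained polynomial complexity for trellis codes over flat fading. The underlying question is how many paths are shortest for some value of a parameter. For one parameter and $S$ states, Gusfield's halving argument [11] gives $O(T^{1+\log_2S})$, which is $O(T^7)$ for a 64-state code. Gajjar and Radhakrishnan [12] showed that the combinatorial property behind this argument cannot yield less than $T^{\log_2S}$. They did better for thin grids, in which a path never returns to a row it has left. The bounds for graphs of bounded treewidth also have exponents that grow with the width [13], [14]. With several parameters, quasi-polynomial bounds hold for general graphs [12], [15]. Eppstein [14] asked for polynomial bounds in several restricted settings, some of which are two-state trellises.

In this paper we prove that the number of states has no effect on the exponent. If the likelihood depends on the path through $d$ real statistics, then an optimal path lies in a list of $O(T^{d-1+\epsilon})$ candidates. Up to $\epsilon$, this matches the count for uncoded transmission. We know of no earlier bound for general trellises with an exponent independent of $S$, even for $d=2$.

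We then show that a simple algorithm builds the list in time $O(T^{d-1+\epsilon})$ when $d\le3$, and in time $O(T^{3(d-1)+\epsilon})$ in general. The case $d\le3$ includes all single-antenna flat-fading channels. The general case gives exact joint channel estimation and sequence detection over unknown ISI channels in worst-case polynomial time.

The proof has two parts. We first show that optimal paths either follow locally cheapest matchings of the states, with boundedly many exceptions, or pass through a bottleneck with fewer states. This lets us remove states one at a time, in the spirit of factorization forests [17]. We then bound the number of outcomes of any shallow computation in which each decision affects few later ones. That step uses random sampling [18], [19] and a weighting of pending comparisons similar to Cole's [21].

## II. System Model

### A. Signal Model

A *trellis* has at most $S$ states at each time $0,\dots,T$. Section $t$ consists of branches from time $t-1$ to time $t$, with at most $B$ branches joining any two states. The sections may differ from one another. The codewords are the paths whose initial and final states form a permitted pair, so tail-biting codes are included.

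The branch used in section $t$ determines a matrix $\mathbf X_t$ of fixed size, and the receiver observes
$$
\mathbf y_t=\mathbf X_t\mathbf h+\mathbf n_t,\qquad t=1,\dots,T.
$$
Here $\mathbf h\in\mathbb C^m$ is unknown and $\mathbf n_t$ is white Gaussian noise of variance $\sigma^2$. For flat fading, $m=1$. For ISI, the state includes the recent symbols and $\mathbf h$ contains the channel taps.

### B. Detection

Put $\mathbf z=\sum_t\mathbf X_t^\dagger\mathbf y_t$ and $\mathbf A=\sum_t\mathbf X_t^\dagger\mathbf X_t$. Up to a common constant, the log-likelihood is
$$
\ell(\mathbf h;\mathbf z,\mathbf A)=\big(2\operatorname{Re}(\mathbf h^\dagger\mathbf z)-\mathbf h^\dagger\mathbf A\mathbf h\big)/\sigma^2 .
$$
The GLRT detector and the maximum likelihood (ML) detector for a given fading distribution maximize, respectively,
$$
\sup_{\mathbf h}\ell(\mathbf h;\mathbf z,\mathbf A)
\qquad\text{and}\qquad
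\log \mathbb E_{\mathbf h}\,e^{\ell(\mathbf h;\mathbf z,\mathbf A)} . \tag{1}
$$

Both $\mathbf z$ and $\mathbf A$ are sums over branches. After discarding constant or repeated coordinates, we can give each branch a *label* in $\mathbb R^d$, with $d\le m^2+2m$, so that $(\mathbf z,\mathbf A)$ is an affine function of the sum of the labels along the codeword. We call this sum the label of the path.

We count real arithmetic operations and comparisons. The GLRT metric, and the ML metric for Gaussian $\mathbf h$, have closed forms in terms of the label.

## III. Reduced Search Space

In this section we restrict the search to the vertices of a polytope. We then describe the vertices as shortest paths and prove the structural property that limits their number.

**Definition 1.** The *path polytope* $P_{uv}$ is the convex hull of the labels of all paths from state $u$ at time $0$ to state $v$ at time $T$.

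**Property 1.** For either metric in (1), and for every fading distribution, some optimal codeword has a label that is a vertex of $P_{uv}$ for a permitted pair $(u,v)$.

*Proof.* The function $\ell$ is affine in the label. The first metric is a supremum of affine functions and is therefore convex. The second is convex by Hölder's inequality. A convex function on a polytope is maximized at a vertex, and every vertex is the label of a path. ∎

From now on the labels are arbitrary, $d\ge2$ and $p=d-1$. Each vertex of $P_{uv}$ is the unique minimizer of the inner product with some vector $(\theta,\pm1)$, where $\theta\in\mathbb R^p$. We treat the two signs separately. Fix one sign and choose one $\theta$ for each vertex that it serves. This gives a finite set $\Theta$. The *cost* of a branch is the inner product of its label with $(\theta,\pm1)$, and is affine in $\theta$.

We make two adjustments. First, we add states and branches of very large constant cost, so that each time has exactly $S$ states and all pairs of consecutive states are joined. Second, we add small generic constants to the costs, so that distinct paths over the same interval have distinct costs at every $\theta\in\Theta$. The cheapest path from $u$ to $v$ at $\theta$ still has the corresponding vertex as its label.

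**Definition 2.** At a given $\theta$, a *survivor* is the cheapest path between two given states at two given times. The *table* of a time interval is the set of its $S^2$ end-to-end survivors.

Every subpath of a survivor is a survivor. To count the vertices, it suffices to count the values taken by the table of $[0,T]$ on $\Theta$.

The next property concerns fixed costs. Put $E=S^4\,S!$.

**Property 2.** Consider a trellis with $k\le S$ states at each time and one branch between each pair of consecutive states. In each section choose a cheapest perfect matching. Call its branches *regular* and all others *irregular*. Let $\mathcal Q$ be a set of at most $S^2$ end-to-end paths, each the unique cheapest path between its ends. If some member of $\mathcal Q$ has more than $E$ irregular branches, then at some time the members of $\mathcal Q$ occupy fewer than $k$ states.

*Proof.* Suppose that all $k$ states are occupied at all times. By uniqueness, the times at which two given members agree form an interval. Hence there are fewer than $S^4$ sections in which some pair merges or separates. The other sections form at most $S^4$ runs. Within a run, the members follow $k$ disjoint *tracks*, each the unique cheapest path between its ends.

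In one run, number the states by their tracks. The chosen matchings then become permutations of $\{1,\dots,k\}$. Suppose that $k!$ of them, say $\pi_1,\dots,\pi_{k!}$ in time order, differ from the identity. Two of the $k!+1$ partial products coincide, so $\pi_j\cdots\pi_i$ is the identity for some $i\le j$.

In the sections of $\pi_i,\dots,\pi_j$, replace the track branches by the chosen matchings. This gives $k$ paths with the same ends as the tracks and no greater total cost. They are not all equal to the tracks, which contradicts uniqueness.

Each member therefore has at most $k!-1$ irregular branches per run. Its total is less than $S^4+S^4(k!-1)\le E$. ∎

## IV. Selection Networks

This section bounds the number of outcomes of a computation that repeatedly selects the cheapest of several affine costs. We begin with a single round of selections. The *winner* of a list of affine functions at $\theta$ is its first member of least value.

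**Lemma 1.** Let $G_1,G_2,\dots$ be finitely many nonempty finite lists of affine functions on $\mathbb R^p$, with weights $\omega_i>0$. For $r\ge2$, any finite $\Theta\subset\mathbb R^p$ can be partitioned into $O(r^p\log^{4p}r)$ classes, in each of which
$$
\sum_i\omega_i(|G_i'|-1)\le\frac1r\sum_i\omega_i(|G_i|-1).
$$
Here $G_i'$ is the set of members of $G_i$ that win somewhere in the class. The implied constant depends only on $p$.

The proof is in the Appendix. We now allow later lists to depend on earlier winners.

**Definition 3.** A *selection network* is a finite sequence of *gates*, each with a finite list of *slots*. Every slot has a fixed set of earlier gates as its *inputs*. A slot is either empty or holds an object with an affine cost, and its content is a function only of the outputs of its inputs. At $\theta$, a gate outputs the object in its first cheapest nonempty slot, or nothing if all its slots are empty.

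Write $s\prec s'$ if the gate of slot $s$ is an input of slot $s'$, and extend this relation by transitivity. A *chain* is a nonempty sequence $s_1\prec\dots\prec s_j$.

**Lemma 2.** Suppose that a network has $\Gamma$ chains, each with at most $D$ slots. For every $\epsilon>0$, the vector of all gate outputs takes at most $(c^D\Gamma)^{p+\epsilon}$ values on $\Theta$, where $c$ depends only on $p$ and $\epsilon$.

*Proof.* Choose $r\ge4$ so large that Lemma 1 gives at most $(r/2)^{p+\epsilon}$ classes. Let $g(s)$ be the gate of slot $s$, and write $g\prec s$ if the slots of $g$ precede $s$. Working backwards through the network, define
$$
\omega_g=1+r\sum_{s:\,g\prec s}\omega_{g(s)}. \tag{2}
$$
Expanding (2), each chain of $j$ slots contributes $r^{j-1}$ to $\sum_s\omega_{g(s)}$. This sum is therefore at most $r^D\Gamma$.

Let $\Theta'\subseteq\Theta$ be nonempty. Call a gate *settled* if its output is constant on $\Theta'$, and a slot *known* if all its inputs are settled. The content of a known slot is constant on $\Theta'$. Let $G_g$ list the slots that win, somewhere in $\Theta'$, among the known nonempty slots of $g$. Put
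$$
e_g=\max(|G_g|-1,0),\qquad \Phi(\Theta')=\sum_g\omega_ge_g .
$$
Then $\Phi(\Theta)\le r^D\Gamma$.

An unsettled gate either has $e_g\ge1$ or has an unknown slot, which in turn has an unsettled input. Tracing back, every unknown slot $s$ satisfies $g\prec s$ for some $g$ with $e_g\ge1$. In particular, all gates are settled when $\Phi<1$.

Apply Lemma 1 to $\Theta'$ and the nonempty lists $G_g$, and let $\Theta''$ be a class. A slot counted in $\Theta''$ was either unknown in $\Theta'$ or wins the old list $G_g$ somewhere in $\Theta''$. By (2),
$$
\Phi(\Theta'')\le\frac{\Phi(\Theta')}r+\sum_{g:\,e_g\ge1}\ \sum_{s:\,g\prec s}\omega_{g(s)}\le\frac2r\,\Phi(\Theta').
$$

Repeat this in every class for $i$ rounds, where $i$ is least with $(r/2)^i>r^D\Gamma$. All outputs are constant on each final class. The number of these classes is at most $(r/2)^{i(p+\epsilon)}\le(r^{D+1}\Gamma)^{p+\epsilon}$, so we may take $c=r^2$. ∎

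## V. GLRT-Optimal Trellis Decoding

We first bound the number of candidates, by computing the table with a network that has few chains. The network is used only in the proof. We then give the decoding algorithm, which is much simpler.

### A. Limiting the Search Space

**Theorem 1.** For all $d\ge2$, $S\ge1$ and $\epsilon>0$ there is a constant $C=C(d,S,\epsilon)$ such that, for arbitrary labels in $\mathbb R^d$, every path polytope has at most
$$
C\,(BT)^{d-1+\epsilon}
$$
vertices.

*Proof.* We use the setting of Section III and may assume that $T$ is large. Terms $o(1)$ refer to $T\to\infty$ with $d,S,\epsilon$ fixed.

**Layout.** Put $b=\lceil\sqrt{\log T}\,\rceil$. Starting from $[0,T]$, split each interval of $n>1$ sections into $\min(b,n)$ nearly equal intervals. This gives a tree with fewer than $2T$ nodes and height $H=O(\log T/\log\log T)$. Its leaves are the sections.

Every gate is attached to a node and belongs to a *stage*. The inputs of a slot at node $J$ are all gates of earlier stages at $J$ and its descendants. Certain *relay* slots also take as inputs the gates of their own stage at one child of $J$.

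A quantity is *available at $J$* if it is determined by the outputs of the gates built so far at $J$ and its descendants. Each node receives as many gates and slots as it could need, and those not needed at a given $\theta$ stay empty. The wiring is thus independent of $\theta$.

**Invariant.** For $k=S,S-1,\dots,0$ in turn, we arrange that at every $\theta$ some nonoverlapping nodes are *marked*, with the following properties.

- (a) Each marked node has a *checkpoint*. This is a time in the node, other than its initial time, together with a set of $k$ states at that time through which all paths of the node's table pass.
- (b) Whether $J$ is marked, and its checkpoint if so, are available at $J$.
- (c) Call $J$ *basic* if no proper descendant of $J$ is marked. If $J$ is basic, its table is available at $J$.

The first stage computes the table of each leaf, using $S^2$ gates with at most $B$ slots each. Mark every leaf, with its final time and all $S$ states as its checkpoint. This gives the invariant for $k=S$.

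For $k=0$, (a) implies that no node is marked. By (c), the table of $[0,T]$ is then available. It remains to pass from $k$ to $k-1$.

**Step 1: links (two stages).** The checkpoints of $J$ are those of the marked nodes in its subtree. Every path of the table of $J$ passes through all of them, because subpaths of survivors are survivors.

If $J$ has checkpoints, they cut it into an initial *gap*, a final gap (possibly of length zero), and inner gaps between consecutive checkpoints. The two end gaps are handled at $J$. An inner gap is handled at the lowest common ancestor of its two marked nodes. Each node therefore handles at most $b+1$ gaps.

A gap consists of at most $n=2bH+2$ pieces. At most two are portions of marked nodes, and the rest are nodes with no checkpoints. All these nodes are basic. Restricting their tables gives at most $S^2$ available paths for each piece.

Divide the pieces into at most $\lceil\sqrt n\,\rceil$ consecutive groups, each of at most that size. For each group and each pair of end states, one gate selects the cheapest concatenation of the available paths. A second stage combines the groups in the same way. Each gate has at most $S^{2\lceil\sqrt n\rceil}=T^{o(1)}$ slots.

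Call the resulting paths across the gaps *links*. If a pair of checkpoint states in an inner gap receives no output, use a fixed path between them as their link. A survivor is selected whenever it is offered. Hence every path of the table of $J$ is a concatenation of links.

**Step 2: matchings (one stage).** For each inner gap, a gate with $k!$ slots selects a cheapest perfect matching of the links between its two checkpoints. These links are regular and the others are irregular.

The checkpoints and inner gaps of $J$ now form a $k$-state trellis, which we call the *core* of $J$. The core of a marked node is a single time. The core of a nonbasic node consists of the cores of those children that have checkpoints, joined by the inner gaps handled at that node.

**Step 3: paths with few irregular links ($E$ stages).** For $j=1,\dots,E$, one stage places a gate at each node for each of the $k^2$ pairs $(u,v)$ of end states of its core. This gate is to output the cheapest core path from $u$ to $v$ with exactly $j$ irregular links, if one exists. For $j=0$ such paths are already available, by following regular links. At basic nodes the gates are empty.

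At a nonbasic node, restrict the required path to the core of a child. The restriction is cheapest among the core paths with the same ends and the same number of irregular links. There are two cases.

- Every child contains fewer than $j$ of the irregular links. The path is then determined by earlier stages, once we specify two end states and a number of irregular links for each child. We provide a slot for each specification, at most $(S^2E)^b=T^{o(1)}$ in all. The slot is empty unless it yields a path from $u$ to $v$ with exactly $j$ irregular links.
- One child contains all $j$ of them. The path is regular elsewhere, so its states at the ends of that child's core are found by following regular links forwards from $u$ and backwards from $v$. We provide one relay slot per child. It reads the appropriate output of that child in the current stage and extends it by regular links.

By induction up the tree, the outputs are correct.

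**Step 4: tables (two stages).** Call $J$ *tame* if no path of its table has more than $E$ irregular links in its core. Basic nodes are tame.

For each pair of end states of a nonbasic node, one gate selects the cheapest combination of an initial link, a core path from Step 3 with $0\le j\le E$, and a final link. This takes at most $k^2(E+1)$ slots. Call the result the *tentative table*. For a basic node, let the tentative table be the true one. The tentative table of every tame node is correct.

In a second stage, each internal node selects the cheapest concatenations of its children's tentative tables, with at most $S^{2b}=T^{o(1)}$ slots per gate. If all its children are tame, this gives its true table.

**Step 5: new marks.** Replace the marks by marking each node that is not tame but whose proper descendants are all tame. These nodes do not overlap.

If no proper descendant of $J$ is newly marked, then all its proper descendants are tame. The table of $J$ is then available, and it shows whether $J$ is tame. By induction up the tree, the new marks are available and (c) holds.

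Let $J$ be newly marked. Restrict the paths of its table to its core. They are unique cheapest paths there, and one has more than $E$ irregular links. By Property 2, they occupy at most $k-1$ states at some old checkpoint time. Take the first such time, and pad the occupied set to size $k-1$ by a fixed rule. This gives (a) and (b) for $k-1$.

**Counting chains.** The network has $\Sigma=1+S(E+5)$ stages, a number independent of $T$. Apart from the first stage, each node has at most $K=T^{o(1)}$ slots.

If $s\prec s'$, then the node of $s'$ is the node of $s$ or an ancestor of it. Moreover, either $s'$ belongs to a later stage, or it is a relay slot of the same stage at a proper ancestor, for the child whose subtree contains $s$. Hence $D\le\Sigma+H$.

A chain is specified by its first slot, by the slots at which its stage changes, and by its remaining relay slots. At each ancestor it has at most one of the last kind, chosen from at most $\Sigma S^2$ possibilities. Therefore
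$$
\Gamma\le 2T(BS^2+K)\,\big(1+(H+1)K\big)^{\Sigma}\,(1+\Sigma S^2)^{H}\le B\,T^{1+o(1)} .
$$
Here we used $H=o(\log T)$, which also gives $c^D=T^{o(1)}$.

Apply Lemma 2 with $\epsilon/2$. The outputs, and hence the table of $[0,T]$, take $O((BT)^{p+\epsilon})$ values on $\Theta$. Since $p=d-1$, the theorem follows. ∎

The exponent $d-1$ cannot be lowered. For $S=1$, $B=2$ and generic labels, the path polytope is a sum of $T$ segments. Its vertices correspond to the $\Theta(T^{d-1})$ regions cut out by $T$ generic hyperplanes through the origin.

### B. Decoding Algorithm

Let $P^J_{uv}$ be the path polytope of an interval $J$. If $J_1$ and $J_2$ are the two halves of $J$, then
$$
P^J_{uv}=\operatorname{conv}\bigcup_w\big(P^{J_1}_{uw}+P^{J_2}_{wv}\big), \tag{3}
$$
where $+$ is the Minkowski sum. The decoder in Table I applies (3) recursively. This kind of polytope propagation is known [14], [22]. What is new is the bound on its cost.

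**Table I. Noncoherent trellis decoding algorithm**

```
HULL(J)
  if J is one section:
      return the hull of the branch labels, for each (u,v)
  P1 := HULL(first half of J);  P2 := HULL(second half of J)
  for all u, v:
      for all w:  Q[w] := P1[u,w] + P2[w,v]
      P[u,v] := convex hull of the Q[w]
      store with each vertex pointers to its two summands
  return P

DECODE
  compute the branch labels;  P := HULL([0,T])
  evaluate (1) at the vertices of P[u,v], for permitted (u,v)
  follow the pointers from the best vertex and return that path
```

**Theorem 2.** Fix $S$, $B$, $d\ge2$ and $\epsilon>0$. For every received sequence, the algorithm returns an optimal codeword after $O(T^{d-1+\epsilon})$ metric evaluations. It uses $O(T^{d-1+\epsilon})$ further operations if $d\le3$, and $O(T^{3(d-1)+\epsilon})$ for any $d$.

*Proof.* Optimality and the number of evaluations follow from Property 1 and Theorem 1.

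Each sum in (3) is itself a path polytope, obtained by deleting all states but $w$ at the midpoint. So every polytope formed at $J$ has at most $V=O(|J|^{d-1+\epsilon/3})$ vertices.

For $d\le3$, a polytope with $V$ vertices has $O(V)$ faces. Convex hulls take $O(V\log V)$ operations, and so do Minkowski sums when computed in an output-sensitive way [23].

For general $d$, a sum of two vertices is a vertex exactly when some linear function is uniquely minimized at both summands. This is a linear program with $d$ variables and $O(V)$ constraints, which can be solved in $O(V)$ operations [24]. Testing all pairs takes $O(V^3)$ operations. The vertices of the hull of the union are found by similar tests in $O(V^2)$.

These costs are bounded by powers of $|J|$ with exponent greater than one, so their sum over the recursion is of the order of the bound at the root. Following the pointers takes $O(T)$ operations. ∎

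## VI. Applications

Table II gives the consequences for standard channels. Each row holds for any fixed trellis code.

**Table II. Worst-case complexity of GLRT-optimal decoding**

| Signal and channel | $d$ | Candidates | Operations |
|---|---|---|---|
| Coded PSK, flat fading | $2$ | $O(T^{1+\epsilon})$ | $O(T^{1+\epsilon})$ |
| Coded PAM, real flat fading | $2$ | $O(T^{1+\epsilon})$ | $O(T^{1+\epsilon})$ |
| Coded QAM, flat fading | $3$ | $O(T^{2+\epsilon})$ | $O(T^{2+\epsilon})$ |
| Coded QAM, $N$ receive antennas | $2N+1$ | $O(T^{2N+\epsilon})$ | $O(T^{6N+\epsilon})$ |
| $L$ unknown ISI taps, zero guard interval | $4L-1$ | $O(T^{4L-2+\epsilon})$ | $O(T^{12L-6+\epsilon})$ |

For PSK, $\mathbf A$ is the same for all codewords. In the next three rows it is determined by the codeword energy. In the last row it is Hermitian Toeplitz and contributes $2L-1$ real coordinates.

The reduced ambiguity scheme of [1] places two parity bits in a pilot symbol. Its codewords form a four-state trellis whose state is the running parity. The third row therefore gives exact GLRT decoding of that scheme, and of its analogues with any fixed number of parity checks.

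Theorem 1 also applies outside communications.

**Corollary 1.** Let an acyclic directed graph have $n$ vertices, bounded pathwidth, and edge costs affine in a fixed number $p\ge1$ of parameters. For any two terminals, some set of $O(n^{p+\epsilon})$ paths contains a shortest path for every parameter value. The same bound holds for minimum-weight downsets of a partial order with affine element weights whose cover graph has bounded pathwidth.

*Proof.* Sweep a path decomposition in $O(n)$ steps, deciding one edge or element at a time. For paths, the state records the numbers of chosen edges entering and leaving each vertex of the current bag. Flow conservation is checked when a vertex leaves the bag, which characterizes paths in an acyclic graph. For downsets, the state records which elements of the bag are chosen, and the cover relations are checked within bags. In both cases the number of states is bounded. Label each choice by its coefficient vector in $\mathbb R^{p+1}$ and apply Theorem 1. ∎

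This answers the multi-parameter question of [14] for bounded pathwidth, which includes fences.

## VII. Conclusion

We have shown that a trellis with any fixed number of states has the same candidate-list exponent as uncoded transmission. Over flat fading, exact noncoherent decoding takes almost linear time for coded PSK and almost quadratic time for coded QAM. Exact blind equalization takes polynomial time.

These are asymptotic results. The constant in our proof grows very rapidly with $S$, and Carstensen's $n^{\Omega(\log n)}$ lower bound for parametric shortest paths [16] shows that it cannot be polynomial in $S$. The cost of the decoder itself depends only on the polytopes that actually occur. We leave open whether the running time can match the number of candidates for $d\ge4$, and whether $T^\epsilon$ can be replaced by a power of $\log T$.

## Appendix: Proof of Lemma 1

Discard lists with one member. By adding small constants, we may assume that every winner at a point of $\Theta$ is a strict minimizer. Put $W=\sum_i\omega_i|G_i|$, so that $W\le2\sum_i\omega_i(|G_i|-1)$. Let $R\ge2$ be a power of two, to be chosen later. Implied constants depend only on $p$.

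### A. Sampling

For $k=2,4,\dots,R$, form a random *$k$-sample* as follows. Choose list $i$ with probability $\omega_i|G_i|/W$. Draw $k$ of its members independently and uniformly, and delete repetitions. Then perturb all coefficients independently and with a density, by amounts small enough to preserve all strict inequalities at the points of $\Theta$.

A closed simplex *splits* a sample if no one member of the sample is minimal throughout the simplex. This depends only on the signs of at most $R^2$ pairwise differences at the $p+1$ corners. Since $n$ affine functions have $O(n^p)$ sign patterns, any $q$ samples can be split in only $O((qR^2)^{p(p+1)})$ ways. The corresponding set system therefore has VC dimension $v=O(\log R)$.

The $\epsilon$-net theorem [18] states that, with probability at least $1/2$, a collection of $O((v/\eta)\log(2v/\eta))$ independent draws meets every set of the system that has probability greater than $\eta$. Take $\eta=k/R$. For each $k$ we obtain $O((R/k)\log^2R)$ *chosen* samples such that

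(∗) a simplex that splits no chosen sample splits a random $k$-sample with probability at most $k/R$.

The chosen samples have $F=O(R\log^3R)$ members in total. Because of the perturbation, we may take them to be in general position with respect to one another and to a fixed simplex $\Delta\supset\Theta$.

### B. Triangulation

Divide $\Delta$ into the polytopes on which every chosen sample has a fixed minimizer. We claim that this subdivision has $O(F^p)$ vertices. The argument adapts Seidel's proof of the asymptotic upper bound theorem [20]. Regard each facet of $\Delta$ as the tie set of a further sample with two members.

At a vertex, suppose that ties occur in $a$ samples, of sizes $k_1,\dots,k_a$, and that the $j$th has $t_j+1$ minimizers. Then $t_j\ge1$ and $\sum_jt_j=p$. The vertex lifts to a simple vertex of
$$
\{(\theta,\zeta)\in\mathbb R^{p+a}:\ \zeta_j\le f(\theta)\text{ for all }j\text{ and all }f\text{ in sample }j\}.
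$$

Fix a generic linear height function on $\mathbb R^{p+a}$. Call a tight constraint ascending or descending according to the direction of the edge that leaves it. The vertex is the unique lowest point of the face on which its descending constraints are tight. It is also the unique highest point of the face on which its ascending constraints are tight. Either set of constraints therefore determines it.

It follows that the number of such vertices with $\alpha_j$ descending constraints in sample $j$ is at most
$$
\min\Big(\prod_jk_j^{\alpha_j},\ \prod_jk_j^{t_j+1-\alpha_j}\Big)\le\prod_jk_j^{(t_j+1)/2}\le\prod_jk_j^{t_j}.
$$
Summing over the samples, the $t_j$ and the $\alpha_j$ gives $O(F^p)$, as claimed.

Each polytope of the subdivision is simple, and each vertex belongs to at most $2^p$ of them. Barycentric subdivision therefore covers $\Delta$ by $O(F^p)$ simplices, none of which splits a chosen sample. Assign each point of $\Theta$ to one simplex containing it. This defines the classes.

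### C. Counting the Winners

Fix a class and put $x_i=|G_i'|/|G_i|$. Consider the lists with $|G_i'|\ge2$ and $1/k<x_i\le2/k$.

In a $k$-sample from such a list, the first $k/2$ draws meet $G_i'$ with probability at least $1-e^{-1/2}$. Given this, the other draws find a different member of $G_i'$ with probability at least $1-e^{-1/4}$. The product of these numbers exceeds $1/12$.

A sample containing two members of $G_i'$ is split by the simplex of the class, since each is the strict minimizer at some point of it. By (∗), the lists under consideration satisfy $\sum\omega_i|G_i|\le12kW/R$. Hence they satisfy $\sum\omega_i|G_i'|\le24W/R$.

Lists with $x_i\le1/R$ contribute at most $W/R$, and lists with $|G_i'|=1$ contribute nothing to the required sum. Adding over $k$ gives
$$
\sum_i\omega_i(|G_i'|-1)\le\frac{(24\log_2R+1)\,W}{R}.
$$
For a suitable $R=O(r\log r)$, the right side is at most $W/(2r)$, which proves the required inequality. The number of classes is $O(F^p)=O(r^p\log^{4p}r)$. ∎
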